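\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{Thm*}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp stability of the entropy inequality]{Sharp stability of the entropy inequality for flat and non-positively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed non-positively curved surface of genus $g\geq 2$, possibly with cone points, and let $\sigma$ be the conformally equivalent hyperbolic metric. If the areas agree, the volume entropy $e(S)$ and the asymptotic length quotient $F$ of typical $\sigma$-geodesics satisfy $e(S)\geq F^{-1}\geq 1$. We determine the size of the defect. On the whole conformal class, both $e(S)-1$ and $1-F$ are comparable to the squared $H^{1/2}$-distance of the conformal factor from $1$. The lower bound holds with an absolute constant.

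As a consequence, the infimum of the entropy over flat surfaces with at most $N\geq 2g-2$ singularities exceeds the hyperbolic value by an amount comparable to $(g/N)^{3/2}$, uniformly in $g$ and $N$.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a closed oriented surface of genus $g\geq 2$ and Euler characteristic $\chi$. Let $\sigma$ be a hyperbolic metric on $X$, with area measure $dx$ normalized to mass one. We consider surfaces $S=(X,\rho^2\sigma)$ of non-positive curvature with $\int\rho^2dx=1$. Finitely many cone points of angle greater than $2\pi$ are allowed. The main examples are the flat metrics of holomorphic $q$-differentials.

Two numbers compare $S$ with $\sigma$ at large scale. One is the volume entropy $e(S)$. The other is the asymptotic length quotient, or geodesic stretch, $F$: a long Liouville-typical $\sigma$-geodesic of length $T$ is homotopic with fixed endpoints to an $S$-geodesic of length about $FT$. They satisfy
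\begin{equation}\label{katok}
e(S)\geq F^{-1}\geq 1 .
\end{equation}
This is the argument by which Katok \cite{Ka} showed that hyperbolic metrics minimize entropy. For flat surfaces the first inequality is due to Dankwart \cite{D1}, who also estimated $F$ and $e(S)$ for degenerating surfaces \cite{D1,D2}. No flat surface attains equality in \eqref{katok}, but fine polyhedral approximations of $\sigma$ come arbitrarily close \cite{EK}. We ask how large the defect is, and how small it can be for a flat surface.

Katok's argument gives $1-F\geq\frac12\int(\rho-1)^2dx$, and an effective form of his theorem appears in \cite{Bu}. The second variation of the entropy was computed in \cite{KKW,Fl}. Local estimates for entropy and stretch in smooth topologies are proved in \cite{GKL,BEH}. These do not reach flat metrics, whose curvature is never close to $-1$. In higher dimensions there is a qualitative stability theorem \cite{So}.

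Our first result is a global two-sided estimate. Let $\omega$ be the curvature measure of $S$, normalized to a probability measure, and let $\|\cdot\|_s$ be the Sobolev norm of order $s$ on $(X,\sigma)$.

\begin{Thm*}[Theorem \ref{Thmlower}, Theorem \ref{Thmupper}]
There are an absolute constant $c>0$ and constants $C,C'$ depending only on $(X,\sigma)$ such that every surface $S$ as above satisfies
$$c\,\|\rho-1\|_{1/2}^2\;\leq\; 1-F\;\leq\; e(S)-1\;\leq\; C\,\|\omega-dx\|_{-3/2}^2\;\leq\; C'\,\|\rho-1\|_{1/2}^2 .$$
\end{Thm*}

So all these quantities are comparable on the entire conformal class. In particular, minimizing the entropy among flat metrics becomes, up to constants, a discrepancy problem for the singularities. We solve it in the second result.

\begin{Thm*}[Theorem \ref{Thmflat}]
There are absolute constants $c,C>0$ such that for all $g\geq2$ and $N\geq|\chi|$
$$c\left(\frac{|\chi|}{N}\right)^{3/2}\leq\ \inf_S e(S)-1\ \leq C\left(\frac{|\chi|}{N}\right)^{3/2}.$$
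Here $S$ runs over the non-positively curved flat surfaces of genus $g$ and area $2\pi|\chi|$ with at most $N$ singularities. On each fixed Riemann surface, the infimum of $e(S)-1$ over holomorphic $q$-differentials is comparable to $q^{-3/2}$, and so is that of $1-F$.
\end{Thm*}

For abelian and quadratic differentials this gives a gap in \eqref{katok} which is independent of the genus. We do not identify the minimizers. Colognese and Pollicott \cite{CP} conjecture that, among translation surfaces with zeros of equal order, equilateral surfaces minimize the entropy. Our estimates do not decide this.

Section \ref{secprelim} introduces the angle $\theta$ between the $\sigma$-ray and the $S$-ray to a boundary point. Together with $\log\rho$ it satisfies a Cauchy--Riemann equation. In Section \ref{seclower} we bound $F$ from above by bending hyperbolic geodesics towards the region where $\rho$ is small. In Section \ref{secupper} we compare $\theta$ with the solution of the linearized equation. This step is modelled on the relative entropy method for conservation laws \cite{Daf}, with non-positive curvature supplying the one-sided bound which that method needs. Section \ref{secflat} treats flat surfaces.

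\section{Preliminaries about conformal metrics and the geodesic flow}\label{secprelim}
\textbf{Convention:} Balls, lengths, gradients and $\Delta=\operatorname{div}\nabla$ refer to $\sigma$. We write $a\lesssim b$ for $a\leq Cb$, where $C$ depends only on $(X,\sigma)$ unless we call it absolute. We write $a\asymp b$ if $a\lesssim b\lesssim a$. If $w_j$ are the coefficients of $w$ in an orthonormal eigenbasis of $-\Delta$ on $L^2(dx)$, with eigenvalues $\lambda_j$, then $\|w\|_s^2=\sum(1+\lambda_j)^s|w_j|^2$. The heat semigroup is $P_r=e^{r\Delta}$.

\subsection{Non-positively curved metrics in a conformal class}
Put $u=\log\rho$. Let $\cN$ be the set of surfaces $S=(X,e^{2u}\sigma)$ with the following properties:
\begin{itemize}
\item $u$ is smooth outside a finite set. At each point of this set it is $\beta\log|\zeta|$ plus a smooth function, where $\zeta$ is a holomorphic coordinate and $\beta>0$.
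\item $\int e^{2u}dx=1$, and $\Delta u\geq-1$ as a distribution.
\end{itemize}
The last condition says that the curvature is non-positive, and $\omega=(1+\Delta u)dx$. Denote by $d_S$ the distance of $S$ on the universal cover $\tilde X$.

\begin{Lem}\label{Lembounds}
For $S\in\cN$ the function $u$ is uniformly bounded from above, and uniformly bounded in $W^{1,3/2}$ and in $H^{3/4}$. Moreover $\|u\|_{1/2}\asymp\|\omega-dx\|_{-3/2}$.
\end{Lem}
\begin{proof}
Let $\bar u=\int u\,dx$. Then $u-\bar u=\int G(\cdot,y)\,d\omega(y)$, where the Green function $G$ is locally a positive multiple of $\log|x-y|$ plus a smooth function. As $\omega$ is a probability measure, the bounds hold for $u-\bar u$. Also $\|u-\bar u\|_{1/2}\asymp\|\Delta u\|_{-3/2}$. Finally
$$1\leq e^{-2\bar u}=\int e^{2(u-\bar u)}dx\leq1+C\|u-\bar u\|_0,$$
so $|\bar u|\lesssim\|u-\bar u\|_0$.
\end{proof}

Let $M=T^1X$, with geodesic flow $g_t$ and Liouville probability measure $m$. Functions on $X$ are regarded as functions on $M$. If $x_t$ is the foot point of $g_tv$, lifted to $\tilde X$, then
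$$F=\lim_{T\to\infty}\frac1T\int d_S(x_0,x_T)\,dm(v).$$
For $s>e(S)$ the integral $\int_0^\infty\sinh T\int e^{-sd_S(x_0,x_T)}dm\,dT$ is finite. By Jensen's inequality it is infinite if $sF<1$. Hence $e(S)\geq F^{-1}$, and in particular $e(S)-1\geq1-F$.

\begin{Lem}\label{Lemapprox}
Every $S\in\cN$ is approximated by smooth negatively curved $S_r\in\cN$ in such a way that $e$ and $F$ converge, and $u$ and $\rho$ converge in $H^{1/2}$.
\end{Lem}
\begin{proof}
Let $u_r=P_ru+c_r$, where $c_r$ normalizes the area. Then $1+\Delta u_r=P_r\omega>0$. As $r\downarrow0$, the function $P_ru+r$ decreases to $u$. By Dini's theorem $e^{u_r}\to\rho$ uniformly, and $\rho\leq(1+o(1))e^{u_r}$. Hence $d_S\leq(1+o(1))d_{S_r}$, and $d_{S_r}\to d_S$ locally uniformly. Cutting $S$-geodesics into pieces of length one gives $d_{S_r}\leq(1+o(1))d_S+C$. So $e$ and $F$ converge. The functions $u_r$ and $e^{u_r}$ converge in $L^2$ and are bounded in $H^{3/4}$, so they converge in $H^{1/2}$.
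\end{proof}

\subsection{The weak stable foliation}
Let $Y$ be the geodesic vector field and $H$ the stable horocycle field on $M$. Both preserve $m$. The vectors pointing to $\xi\in\partial\tilde X$ form a leaf which we identify with $\tilde X$. In the upper half-plane with coordinates $(a,b)$ and $\xi=\infty$ we have $Y=b\,\partial_b$ and $H=b\,\partial_a$. Hence
\begin{equation}\label{frame}
[Y,H]=H,\qquad \Delta=H^2+Y^2-Y,\qquad H(f\circ g_t)=e^{-t}(Hf)\circ g_t .
\end{equation}
On $L^2(m)$ define $Rf=\int_\R e^{-2|t|}f\circ g_t\,dt=4(4-Y^2)^{-1}f$. For smooth $w$ on $X$ put $Q(w)=\langle RHw,Hw\rangle$.

\begin{Lem}\label{Lemenergy}
For $w$ on $X$ and $t\geq0$:
\begin{enumerate}
\item $\|w\|_0^2+Q(w)\asymp\|w\|_{1/2}^2$, with absolute constants.
\item $\|w\circ g_t-w\|_{L^2(m)}^2\leq2t\,\|w\|_{1/2}^2$.
\item $|\langle w\circ g_t,w\rangle-(\int w\,dx)^2|\lesssim e^{-ct}\|w\|_0^2$ for some $c=c(X,\sigma)>0$.
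\end{enumerate}
\end{Lem}
\begin{proof}
We have $\gamma(t):=\langle w\circ g_t,w\rangle=\sum|w_j|^2\Phi_{\lambda_j}(t)$. Here the spherical function $\Phi=\Phi_\lambda$ solves $(\sinh t\,\Phi')'=-\lambda\sinh t\,\Phi$ with $\Phi(0)=1$, and $|\Phi|\leq1$. Part (3) is the exponential decay of $\Phi_\lambda$, which is uniform for $\lambda\geq\lambda_1>0$. The differential equation gives $1-\Phi\leq\min(2,\lambda t^2/4)$, which implies (2). For $t\leq(1+\lambda)^{-1/2}$ it follows that $\Phi\geq3/4$, so the equation also gives $1-\Phi\gtrsim\lambda t^2$ in this range.

Let $V$ generate the rotation of the fibers, oriented so that $V(w\circ g_t)=\sinh t\,(Hw)\circ g_t$. Then $VYw=Hw$ and $V^2Yw=-Yw$, so
$$\sinh t\,\langle(Hw)\circ g_t,Hw\rangle=\langle V(w\circ g_t),VYw\rangle=\langle w\circ g_t,Yw\rangle=-\gamma'(t).$$
Integration by parts yields $Q(w)=2\int_0^\infty(\gamma(0)-\gamma(t))J(t)\,dt$ with $J=-(e^{-2t}/\sinh t)'$. The function $J$ is positive, comparable to $t^{-2}$ on $(0,1]$, and decays exponentially. So $\int(1-\Phi_\lambda)J\,dt\asymp\lambda(1+\lambda)^{-1/2}$, which is (1).
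\end{proof}

\subsection{Busemann functions}
Let $S\in\cN$ be smooth and negatively curved. Let $B=B_\xi$ be the Busemann function of $d_S$ at $\xi$, with the sign for which it increases towards $\xi$. It is $C^2$, and its first two derivatives are continuous in $(x,\xi)$ \cite{HI}. We have $|\nabla B|=\rho$. Since $B$ is concave for $d_S$, also $\Delta B\leq0$. Define $\theta:M\to\R/2\pi\mathbb Z$ and $\mu:M\to[0,\infty)$ by
$$YB=\rho\cos\theta,\qquad HB=\rho\sin\theta,\qquad \Delta B=-\rho\mu .$$
By \eqref{frame},
\begin{equation}\label{closed}
Y(\rho\sin\theta)-H(\rho\cos\theta)=\rho\sin\theta
\end{equation}
and $Y(\rho\cos\theta)+H(\rho\sin\theta)=\rho\cos\theta-\rho\mu$. With $\partial=Y-iH$, these two equations combine to $\partial(u+i\theta)=1-\mu e^{-i\theta}$, that is,
\begin{equation}\label{CR}
Y\theta=Hu+\mu\sin\theta,\qquad H\theta+Yu=1-\mu\cos\theta .
\end{equation}
A $\sigma$-ray stays within bounded distance of the $S$-ray with the same endpoint. So along it $B(x_T)-B(x_0)=d_S(x_0,x_T)+O(1)$, and therefore
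\begin{equation}\label{Fformula}
F=\int\rho\cos\theta\,dm .
\end{equation}

\section{Shortening of typical hyperbolic geodesics}\label{seclower}
\begin{Thm}\label{Thmlower}
There is an absolute constant $c>0$ such that $1-F\geq c\,\|\rho-1\|_{1/2}^2$ for every $(X,\sigma)$ and every $S\in\cN$.
\end{Thm}
\begin{proof}
By Lemma \ref{Lemapprox} we may assume that $S$ is smooth and negatively curved. Put $\ell=\|\rho-1\|_0$ and $Q=Q(\rho)$. The area normalization gives $\int\rho\,dx=1-\ell^2/2$.

Let $\kappa=1/100$ and
$$\psi=\kappa RH\rho,\qquad p=1+H\psi,\qquad r=(Y+1)\psi .$$
Multiplying \eqref{closed} by $\psi$ and integrating shows that $\int(\rho\cos\theta\,H\psi-\rho\sin\theta\,r)\,dm=0$. With \eqref{Fformula} we get
\begin{equation}\label{dual}
F=\int\rho\,(p\cos\theta-r\sin\theta)\,dm\leq\int\rho\sqrt{p^2+r^2}\,dm .
\end{equation}
Moreover
$$\int\rho\,p\,dm=1-\ell^2/2-\kappa Q,\qquad \|r\|_{L^2(m)}^2\leq4\kappa^2Q .$$
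The second formula holds because $Y$ is skew-adjoint and $(1-Y^2)R\leq4$.

The curvature assumption keeps $p$ from being too negative. Let $k(t)=e^{-2|t|-t}$. By \eqref{frame},
$$H\psi=\kappa\int k(t)\,(\Delta\rho-Y^2\rho+Y\rho)\circ g_t\,dt .$$
We have $\Delta\rho=\rho(\Delta u+|\nabla u|^2)\geq-\rho$. As a distribution, $-k''-k'\geq-6k$, since $k'$ jumps downwards at $0$. Integrating by parts in $t$ and using $\int k=4/3$, we find
$$H\psi\geq-10\kappa\bar\rho,\qquad\text{where}\quad \bar\rho=\tfrac34\int k(t)\,\rho\circ g_t\,dt .$$
Thus $p\geq\frac12-10\kappa(\bar\rho-2)_+$. The function $p\mapsto\sqrt{p^2+r^2}-p$ is decreasing and $2$-Lipschitz, and at $p=\frac12$ it is at most $\min(r^2,|r|)$. Hence
$$\sqrt{p^2+r^2}\leq p+\min(r^2,|r|)+20\kappa(\bar\rho-2)_+ .$$

Where $\rho>2$ we have $\rho\leq2(\rho-1)$. So
$$\int\rho\min(r^2,|r|)\,dm\leq2\|r\|^2+2\ell\|r\|\leq10\|r\|^2+\ell^2/8\leq40\kappa^2Q+\ell^2/8 .$$
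Next, $\rho(\bar\rho-2)_+\leq\frac14(\bar\rho-1)^2+|\rho-1||\bar\rho-1|$ and $\|\bar\rho-1\|_{L^2(m)}\leq\ell$. So $\int\rho(\bar\rho-2)_+dm\leq\frac54\ell^2$. Inserting these bounds in \eqref{dual} gives
$$1-F\geq\left(\tfrac38-25\kappa\right)\ell^2+\kappa(1-40\kappa)Q\geq\frac{\ell^2}8+\frac Q{200}.$$
Lemma \ref{Lemenergy}(1) completes the proof.
\end{proof}

\begin{Rmk}
The curvature assumption cannot be dropped. A factor $\rho$ which is uniformly close to $1$ has $F$ and $e(S)$ close to $1$, while rapid oscillation makes $\|\rho-1\|_{1/2}$ arbitrarily large.
\end{Rmk}

\section{Comparison of the entropy with the conformal factor}\label{secupper}
\begin{Thm}\label{Thmupper}
For all $S\in\cN$ we have $e(S)-1\lesssim\|u\|_{1/2}^2$ and $\|u\|_{1/2}\lesssim\|\rho-1\|_{1/2}$.
\end{Thm}
Together with Lemma \ref{Lembounds} and Theorem \ref{Thmlower}, this proves the first theorem of the introduction.

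\textbf{Convention:} By Lemma \ref{Lemapprox} we may assume in this section that $S$ is smooth and negatively curved. We write
$$h=e(S),\qquad \eps=\|u\|_{1/2},\qquad \delta=\eps^{1/3}.$$
Until the last paragraph of the section we assume $0<\eps\leq\eps_0$, where $\eps_0$ is small in terms of $(X,\sigma)$.

\subsection{Pointwise estimates}
\begin{Lem}\label{LemLp}
We have $\sup u\lesssim\delta^2$, and $\|u\|_{L^p}\lesssim\delta^2$ for each fixed $p<\infty$.
\end{Lem}
\begin{proof}
The mean of $|u|$ over a ball of radius $\delta$ is $\lesssim\eps/\delta=\delta^2$. Since $\Delta u\geq-1$, the mean value inequality gives $u\leq C\delta^2$. Now apply the weak Harnack inequality \cite[Theorem 8.18]{GT} to $C\delta^2-u\geq0$ on balls of radius $\delta$. In dimension two it holds for every $p<\infty$.
\end{proof}

\begin{Lem}\label{Lemtrace}
Let $0\leq\beta\leq1$, and let $\vartheta$ be a measure on $X$ which gives mass $\lesssim s^2+\beta s$ to each ball of radius $s\leq1$. Then $\int u^2d\vartheta\lesssim\eps^2(1+\beta\log^2\eps)$.
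\end{Lem}
\begin{proof}
The Gaussian bound for the heat kernel gives $P_t\vartheta\lesssim1+\beta t^{-1/2}$ for $t\leq1$. As $(P_tv)^2\leq P_t(v^2)$, we get $\int(P_tv)^2d\vartheta\lesssim(1+\beta t^{-1/2})\|v\|_0^2$. With $t_j=4^{-j}$ write
$$u=P_1u+\sum_{j\geq1}P_{t_j}v_j,\qquad v_j=(1-P_{3t_j})u .$$
By Lemma \ref{Lembounds}, $\|v_j\|_0\lesssim\min(2^{-j/2}\eps,2^{-3j/4})$. Therefore
$$\|u\|_{L^2(\vartheta)}\lesssim\eps+\beta^{1/2}\sum_j\min(\eps,2^{-j/4})\lesssim\eps\,(1+\beta^{1/2}|\log\eps|).\qedhere$$
\end{proof}

Call a $C^1$-arc in $\tilde X$ \emph{short} if its length is at most $1$ and, in some upper half-plane model, it is the graph of a $1$-Lipschitz function over one of the coordinate axes. Geodesic and horocyclic arcs of length at most $1$ are short.

\begin{Lem}\label{Lemflux}
For a short arc $c$ with unit normal $\mathbf n$,
$$\int_c|u|\,ds\lesssim\delta\qquad\text{and}\qquad\Big|\int_c\partial_{\mathbf n}u\,ds\Big|\lesssim\delta .$$
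\end{Lem}
\begin{proof}
The first bound follows from Lemma \ref{Lemtrace}, applied to arc length with $\beta=1$.

For the second we may cut $c$ into boundedly many pieces, and so assume that it lies well inside a chart of $X$. The flux of $u$ equals $\int K\,d(\omega-dx)$, where $K(y)$ is the flux of $G(\cdot,y)$ through $c$. Near $c$, the function $K$ is a smooth function plus a multiple of the signed angle which $c$ subtends at $y$. As $c$ is a graph, $K$ is bounded. Off $c$ the angle is locally a difference of the arguments of the two endpoints, so $|\nabla^jK|\lesssim\operatorname{dist}(\cdot,c)^{-j}$ for $j=1,2$.

Choose a cutoff $0\leq\varphi\leq1$ which is $1$ within distance $\delta$ of $c$, vanishes beyond distance $2\delta$, and satisfies $|\nabla^j\varphi|\lesssim\delta^{-j}$. Then
$$\Big|\int(1-\varphi)K\,d(\omega-dx)\Big|=\Big|\int u\,\Delta((1-\varphi)K)\,dx\Big|\lesssim\eps\delta^{-2}=\delta .$$
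Since $\omega\geq0$, the remaining part is bounded by a multiple of
$$\int\varphi\,d(\omega+dx)=\int(2\varphi+u\Delta\varphi)\,dx\lesssim\delta.\qedhere$$
\end{proof}

We define the linearization $z$ of $\theta$ and an auxiliary function $\tau$ by
$$z=(Y-1)^{-1}Hu=-\int_0^\infty e^{-t}(Hu)\circ g_t\,dt,\qquad \tau=1-h\rho\cos\theta .$$

\begin{Lem}\label{Lemsup}
The angle $\theta$ lifts to a continuous real function with $|\theta|\lesssim\delta$. Moreover
$$|z|\lesssim\delta,\qquad 0\leq h-1\lesssim\delta,\qquad |\tau|\lesssim\delta+|u|,\qquad \int_0^1|\tau|\circ g_t\,dt\lesssim\delta .$$
\end{Lem}
\begin{proof}
The bound on $z$ is Lemma \ref{Lemflux} for geodesic arcs.

The $S$-ray to $\xi$ has $\sigma$-unit tangent $\cos\theta\,Y+\sin\theta\,H$. By \eqref{CR}, along this ray
$$\theta'=\sin\theta+\partial_{\mathbf n}u,\qquad \mathbf n=-\sin\theta\,Y+\cos\theta\,H .$$
Suppose first that $\Theta=\max|\theta|\leq\pi/4$. Then unit arcs of $S$-rays are short, so the flux through their subarcs is at most some $\delta'\lesssim\delta$. Start the ray at a point with $|\theta|=\Theta$, say $\theta=\Theta$. If $\Theta>2\delta'$, then $\theta\geq\Theta/2$ on $[0,1]$, and
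$$\Theta\geq\theta(1)\geq\Theta-\delta'+\sin(\Theta/2).$$
In either case $\Theta\lesssim\delta$.

The same implication holds for the metrics $e^{2tu}\sigma$, $0\leq t\leq1$. They are negatively curved, so by structural stability their angle functions depend continuously on $t$ in the uniform norm. The angle vanishes for $t=0$. As $\delta$ is small, the bound $\Theta\lesssim\delta$ persists up to $t=1$.

Since $u$ is bounded above, $|1-\rho|\lesssim|u|$. So the integral of $|1-\rho\cos\theta|$ over a unit geodesic arc is $\lesssim\delta$. If $\xi$ is the endpoint of the $\sigma$-ray from $x$ through $y$, then
$$d_S(x,y)\geq B_\xi(y)-B_\xi(x)\geq(1-C\delta)\,d_\sigma(x,y)-C .$$
Hence $h-1\lesssim\delta$, and $h\geq1$ by Section \ref{seclower}. The bounds on $\tau$ follow.
\end{proof}

\subsection{The Patterson--Sullivan measure}
Let $(\nu_x)$ be the Patterson--Sullivan density of $d_S$, so that $d\nu_x/d\nu_y=e^{h(B_\xi(x)-B_\xi(y))}$, see \cite{Co}. The measure $d\nu_x(\xi)\,dx$ on $T^1\tilde X=\tilde X\times\partial\tilde X$ is invariant under deck transformations. Let $n$ be the induced measure on $M$, normalized to mass one, and let $\|\cdot\|_n$ be the norm of $L^2(n)$.

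On each weak stable leaf, $n$ has density proportional to $e^{hB}$ with respect to area. Integration by parts gives
\begin{equation}\label{parts}
\int\partial f\,dn=\int f\,(1-h\rho e^{-i\theta})\,dn,\qquad \int Yf\,dn=\int f\tau\,dn
\end{equation}
whenever $f$, $Yf$ and $Hf$ are continuous. Since $h|\nabla B|\lesssim1$, the projection of $n$ to $X$ is comparable to $dx$. By Lemma \ref{Lemsup}, for all $t\in\R$
\begin{equation}\label{quasi}
\frac{d(g_t)_*n}{dn}=\exp\int_0^t\tau\circ g_{-s}\,ds=e^{O(\delta(1+|t|))}.
\end{equation}

We use the exponential equidistribution of expanding horocycle arcs. There is $c=c(X,\sigma)>0$ such that for $v\in M$, $T\geq0$ and $\varphi$ supported in $[0,1]$
$$\Big|\int\varphi(s)f(g_{-T}\exp(sH)v)\,ds-\int\varphi\,ds\int f\,dm\Big|\lesssim e^{-cT}\|\varphi\|_{\rm Lip}\|f\|_{C^{1/2}} .$$
For smooth norms this is \cite[Proposition 2.4.8]{KM}, and the stated form follows by mollification. The conditional measures of $n$ on $H$-orbits have uniformly Lipschitz densities. So a partition of unity gives
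\begin{equation}\label{equi}
\Big|\int f\circ g_{-T}\,dn-\int f\,dm\Big|\lesssim e^{-cT}\|f\|_{C^{1/2}} .
\end{equation}

\begin{Lem}\label{Lemcompare}
Fix $A>0$. If $\|f\|_{C^{1/2}}\lesssim\eps^{-A}$, then
$$\Big|\int f\,dn-\int f\,dm\Big|\lesssim\delta^{1/2}\int|f|\,dm+\eps^{10}.$$
\end{Lem}
\begin{proof}
We may treat the positive and negative parts of $f$ separately, so let $f\geq0$. Choose $T\asymp|\log\eps|$ such that the right side of \eqref{equi} is $\lesssim\eps^{10}$. By \eqref{quasi}, $\int f\,dn=(1+O(\delta T))\int f\circ g_{-T}\,dn$. Finally $\delta T\lesssim\delta^{1/2}$.
\end{proof}

\begin{Lem}\label{Lemz}
$\|z\|_n\lesssim\eps$.
\end{Lem}
\begin{proof}
Let $u'=P_{\eps^{40}}u$ and $z'=(Y-1)^{-1}Hu'$. The flux estimate used only $\Delta u\geq-1$ and $\|u\|_0\leq\eps$, so $|z'|\lesssim\delta$. We have
$$\|\nabla(u-u')\|_{L^1}\leq\int_0^{\eps^{40}}\|\nabla P_r\omega\|_{L^1}\,dr\lesssim\eps^{20}.$$
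With \eqref{quasi} this gives $\int|z-z'|\,dn\lesssim\eps^{20}$.

Next, $\|z'\|_{C^{1/2}}\lesssim\|u'\|_{C^2}$ is bounded by a fixed power of $1/\eps$. Moreover
$$\int z'^2dm=\langle(1-Y^2)^{-1}Hu',Hu'\rangle\leq Q(u')\lesssim\eps^2 .$$
Apply Lemma \ref{Lemcompare} to $z'^2$.
\end{proof}

\subsection{Comparison with the linear equation}
By definition $Yz=Hu+z$. By \eqref{frame}, $Hz=-\int_0^\infty e^{-2t}(\Delta u-Y^2u+Yu)\circ g_t\,dt$. Integrating by parts in $t$ gives
\begin{equation}\label{W}
W:=Hz+Yu=\tfrac12-\mu_0+u_0-u,
\end{equation}
where
$$\mu_0=\int_0^\infty e^{-2t}(1+\Delta u)\circ g_t\,dt\geq0,\qquad u_0=2\int_0^\infty e^{-2t}u\circ g_t\,dt .$$
By Lemma \ref{Lemflux}, $|u_0|\lesssim\delta$. The functions $f=u+i\theta$ and $f_0=u+iz$ satisfy
\begin{equation}\label{system}
\partial f=1-\mu e^{-i\theta},\qquad \partial f_0=W+iz .
\end{equation}

\begin{Lem}\label{Lemmu}
$\int u^2(\mu+\mu_0)\,dn\lesssim\eps^2$.
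\end{Lem}
\begin{proof}
Integrate the second equation of \eqref{CR} and equation \eqref{W} over an $H$-segment of length $s\leq1$. The integral of $Yu$ is a flux through a short arc. The integrals of $H\theta$ and $Hz$ are boundary terms. So by Lemmas \ref{Lemflux} and \ref{Lemsup}, the integral of $\mu+\mu_0$ over the segment is $\lesssim s+\delta$.

Hence on every leaf the integral of $\mu+\mu_0$ over a ball of radius $s$ is $\lesssim s^2+\delta s$. The projection of $(\mu+\mu_0)n$ to $X$ then satisfies the same bound. Apply Lemma \ref{Lemtrace} with $\beta=\delta$.
\end{proof}

\begin{Prop}\label{Proptheta}
$\|\theta\|_n\lesssim\eps$.
\end{Prop}
\begin{proof}
All integrals are taken with respect to $n$. We write $\cE$ for any quantity with $|\cE|\lesssim\eps^2+\delta\|\theta\|_n^2$. The Sobolev inequality gives $\int|u|^3\lesssim\eps^3$. So by \eqref{parts} and Lemmas \ref{Lemsup} and \ref{Lemz}, each fixed homogeneous cubic polynomial $P$ satisfies
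\begin{equation}\label{cubic}
\int\partial\big(P(f,f_0)\big)=\cE .
\end{equation}

Take first $P=f^3/3$. By \eqref{system}, the real part of \eqref{cubic} reads
$$\int\mu\theta^2\cos\theta=\int(\theta^2-u^2)+\int\mu\,(u^2\cos\theta+2u\theta\sin\theta)+\cE .$$
Since $|u\theta\sin\theta|\lesssim\delta(u^2+\theta^2)$, Lemma \ref{Lemmu} gives
\begin{equation}\label{D}
\int\mu\,(u^2+\theta^2)\lesssim\eps^2+\|\theta\|_n^2 .
\end{equation}

Now let $\eta=\theta-z$. Then $|\eta|\lesssim\delta$ and $Y\eta=\mu\sin\theta-z$. By \eqref{parts} and $|\tau|\lesssim\delta+|u|$,
$$\int\eta\,(\mu\sin\theta-z)=\tfrac12\int\eta^2\tau=\cE .$$
We have $|\eta(\theta\cos\theta-\sin\theta)|\lesssim\delta^2\theta^2$. So with \eqref{D} we obtain
\begin{equation}\label{eta}
\|\eta\|_n^2=\int\eta\,(\theta-\mu\sin\theta)+\cE=\int\eta\,\theta\,(1-\mu\cos\theta)+\cE .
\end{equation}

Finally take $P=f^3/3-f^2f_0/2$. As $f-f_0=i\eta$, we have $\partial P=i\eta f\,\partial f-\frac12f^2\,\partial f_0$. Its real part is
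$$-\eta\theta\,(1-\mu\cos\theta)-\mu u\eta\sin\theta+\tfrac12(\theta^2-u^2)W+u\theta z .$$
The second term integrates to $\cE$ by \eqref{D}, and the last one does because $|z|\lesssim\delta$. Thus \eqref{cubic} and \eqref{eta} give
$$\|\eta\|_n^2=\tfrac12\int(\theta^2-u^2)W+\cE .$$
Since $\mu_0\geq0$, we have $W\leq\frac12+C\delta+|u|$, and hence $\int\theta^2W\leq\frac12\|\theta\|_n^2+\cE$. By Lemma \ref{Lemmu},
$$-\int u^2W\leq\int u^2(\mu_0+|u_0|+|u|)\lesssim\eps^2 .$$
In summary, $\|\theta-z\|_n^2\leq\frac14\|\theta\|_n^2+\cE$. Therefore
$$\|\theta\|_n\leq\|z\|_n+\left(\tfrac12+C\delta^{1/2}\right)\|\theta\|_n+C\eps ,$$
and the claim follows from Lemma \ref{Lemz}.
\end{proof}

\subsection{Proof of Theorem \ref{Thmupper}}
Put $w=1-\rho$. Then $\|w\|_{1/2}\lesssim\eps$ and $\int w\,dx=\frac12\|w\|_0^2\lesssim\eps^2$. Write
\begin{equation}\label{tau}
\tau=w+\rho(1-\cos\theta)-(h-1)\rho\cos\theta .
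\end{equation}
By \eqref{parts}, $\int\tau\,dn=0$, that is, $\int\rho\cos\theta\,dn=1/h$. So Proposition \ref{Proptheta} gives
\begin{equation}\label{almost}
1-\frac1h\leq\int w\,dn+C\eps^2 .
\end{equation}

It remains to estimate the linear term. The function $w'=P_{\eps^{40}}w$ satisfies $\|w-w'\|_0\lesssim\eps^{10}$, and its $C^1$-norm is bounded by a fixed power of $1/\eps$. Choose $T\asymp|\log\eps|$ such that the right side of \eqref{equi} for $w'$ is $\lesssim\eps^{10}$. By \eqref{quasi}, the measures $(g_{-t})_*n$ with $0\leq t\leq T$ are uniformly comparable to $n$. So in the next two estimates we may replace $w$ by $w'$ at a cost of $O(\eps^{10})$.

First, \eqref{equi} gives $|\int w\circ g_{-T}\,dn|\lesssim\eps^2$. Second, the $C^{1/2}$-norm of $w'\cdot(w'\circ g_{-t})$ is also bounded by a fixed power of $1/\eps$. So Lemma \ref{Lemcompare} and Lemma \ref{Lemenergy}(3) give
$$\Big|\int w\cdot(w\circ g_{-t})\,dn\Big|\lesssim\eps^2\,(e^{-ct}+\delta^{1/2}),\qquad0\leq t\leq T .$$

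By \eqref{parts},
$$\int w\,dn=\int w\circ g_{-T}\,dn+\int_0^T\!\!\int(w\circ g_{-t})\,\tau\,dn\,dt .$$
Insert \eqref{tau}. The term $w$ contributes $O(\eps^2)$ by the previous estimate. The other two terms have $L^1(n)$-norm $\lesssim\eps^2+(h-1)$. They are multiplied by $\int_0^Tw\circ g_{-t}\,dt$, which is pointwise $O(T\delta)$ by Lemma \ref{Lemflux}. Hence
$$\int w\,dn\lesssim\eps^2+\delta^{1/2}(h-1).$$
With \eqref{almost} this gives $h-1\lesssim\eps^2$.

For the second inequality write $u=\max(u,-1)+\min(u+1,0)$. The first summand is a Lipschitz function of $\rho-1$ which vanishes at $0$. So its $H^{1/2}$-norm is $\lesssim\|\rho-1\|_{1/2}$. By Lemma \ref{LemLp} with $p=36$, the set $\{u<-1\}$ has measure $\lesssim\eps^{24}$. By H\"older's inequality and the bound in $W^{1,3/2}$, the second summand has norm $\lesssim\eps^2$ in $W^{1,4/3}$, and this space embeds in $H^{1/2}$. So $\eps\lesssim\|\rho-1\|_{1/2}+\eps^2$, and hence $\eps\lesssim\|\rho-1\|_{1/2}$.

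Now let $\eps>\eps_0$. By a theorem of Barthelm\'e and Erchenko \cite{BE}, the entropy is bounded on the smooth non-positively curved metrics of fixed area in a fixed conformal class. This gives the first inequality. For the second, $\eps\lesssim1$ by Lemma \ref{Lembounds}, so it suffices to bound $\|\rho-1\|_0$ from below. If $\rho\to1$ in $L^2$ along a sequence, then $u\to0$ in measure. As $u$ is bounded in $H^{3/4}$, this forces $\eps\to0$, a contradiction. \qed

\section{Flat surfaces with many singularities}\label{secflat}
A surface $S\in\cN$ is flat if $\omega$ is supported on the cone points. A non-zero holomorphic $q$-differential $\phi$ on $X$ defines such a surface, with metric a multiple of $|\phi|^{2/q}$. In this case $\omega$ is the divisor of $\phi$ divided by its degree $q|\chi|$.

\begin{Thm}\label{Thmflat}\
\begin{enumerate}
\item There is an absolute constant $c>0$ such that every flat $S\in\cN$ with at most $N$ singularities satisfies
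$$e(S)-1\geq1-F\geq c\,\min(1,|\chi|/N)^{3/2}.$$
\item For every $(X,\sigma)$ and $q\geq1$ there is a holomorphic $q$-differential on $X$ with $e(S)-1\lesssim q^{-3/2}$.
\item For all $g\geq2$ and $N\geq|\chi|$ there is a flat surface of genus $g$ and area $2\pi|\chi|$, with at most $N$ singularities, such that $e(S)-1\leq C(|\chi|/N)^{3/2}$. The constant $C$ is absolute.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) All constants in this part are absolute. Put $E=\|\rho-1\|_{1/2}^2$ and $s=\frac14\min(1,|\chi|/N)^{1/2}$. By Theorem \ref{Thmlower} it suffices to prove $E\gtrsim s^3$, and we may assume $E\leq1/16$.

Call $x\in X$ good if $\rho(x)\geq\frac12$ and the ball $D$ of radius $2s$ about a lift of $x$ contains no singularity. The first condition fails on a set of measure at most $4E\leq\frac14$. The second fails on a set of measure at most $3Ns^2/|\chi|\leq\frac14$. So the good points have measure at least $\frac12$.

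For good $x$ let $\alpha(x)^2$ be the mean of $(\rho/\rho(x)-1)^2$ over $D$. We claim that $\alpha(x)\gtrsim s^2$, and we may assume $\alpha(x)\leq1$. On $D$ we have $\Delta u=-1$. So if $r$ is the distance from $x$, the function
$$v=u-u(x)+2\log\cosh(r/2)$$
is harmonic and has mean zero over each ball about $x$. As $v\leq\rho/\rho(x)-1+Cs^2$, the mean of $v_+$ over $D$ is $\lesssim1$, and hence so is the mean of $|v|$. Therefore $|v|\lesssim1$ on the concentric ball $D'$ of radius $s$. It follows that $|u-u(x)|\lesssim|\rho/\rho(x)-1|$ on $D'$. But the mean of $u(x)-u$ over $D'$ equals that of $2\log\cosh(r/2)$, which is $\gtrsim s^2$. This proves the claim.

Integrate over the good points, in polar coordinates about $x$. By Lemma \ref{Lemenergy}(2),
$$s^4\lesssim\int_{\rm good}\rho(x)^2\alpha(x)^2dx\leq\sup_{0\leq t\leq2s}\|\rho\circ g_t-\rho\|^2_{L^2(m)}\leq4sE .$$

(2) The entropy is bounded on $\cN$, so we may assume $q\geq2$. Put $N=q|\chi|$ and $N'=N-g$. We use jittered sampling, as in \cite{BC}. By \cite{GL}, the surface $X$ has a partition into $N'$ sets of equal measure and diameter $\lesssim N^{-1/2}$. Choose a point $p_i$ in each set, uniformly and independently.

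The embedding $H^{3/2}\subset C^{1/2}$ gives $\|\delta_x-\delta_y\|_{-3/2}^2\lesssim d_\sigma(x,y)$ for the Dirac measures. The random measure $\omega'=\frac1{N'}\sum\delta_{p_i}$ has expectation $dx$. By independence,
$$\mathbb E\,\|\omega'-dx\|_{-3/2}^2\lesssim N^{-2}\cdot N\cdot N^{-1/2}=N^{-3/2}.$$
Fix distinct points $p_i$ for which this bound holds.

By Riemann--Roch the holomorphic $q$-differentials form a space of dimension $N'+1$. So some $\phi\neq0$ vanishes at all $p_i$. It has $g$ further zeros, counted with multiplicity. Hence its curvature measure satisfies $\|\omega-\omega'\|_{-3/2}\lesssim1/N$. Theorem \ref{Thmupper} and Lemma \ref{Lembounds} give $e(S)-1\lesssim N^{-3/2}$.

(3) Fix a hyperbolic surface of genus two and apply (2) to it with $q=\lfloor N/|\chi|\rfloor$. Pull the flat metric back to an unbranched cover of degree $g-1$. The cover has genus $g$, area $2\pi|\chi|$ and at most $q|\chi|\leq N$ singularities. The entropy is unchanged, because the universal cover is the same.
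\end{proof}

\begin{Rmk}
The placement of the singularities affects the exponent. Choose $N$ points independently with respect to $dx$, and let $S$ be the flat surface whose curvature is distributed equally among them. Then $\mathbb E\|\omega-dx\|_{-3/2}^2\asymp1/N$. By the first theorem of the introduction, the expected values of $e(S)-1$ and $1-F$ are comparable to $1/N$.
\end{Rmk}

\end{document}
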